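# Short proofs of the Johnson–Yu entropy inequalities for thinned random variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnson and Yu proved two main theorems about thinning of ultra log-concave random variables: a leave-one-out monotonicity inequality for entropy, and the scaling inequality $V(T_aX)\ge aV(X)$ for the Poisson entropy power. We give short, self-contained proofs of both. Once $\mathbb E\log X!$ is written as an integral of the generating function, the main step of the first theorem is one integration by parts, and that of the second is one change of variable. Ultra log-concavity is used only to show that the generating function is log-concave, so both theorems hold for a strictly larger class.

## 1. Introduction

All random variables take values in $\{0,1,2,\dots\}$, logarithms are natural, and $H$ is Shannon entropy. For $0\le a\le1$, the *thinning* $T_aX$ is a sum of $X$ independent Bernoulli($a$) variables, independent of $X$. Different thinnings are performed independently. Let $\Pi_t$ be Poisson with mean $t$, and put

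$$\mathcal E(t)=H(\Pi_t),\qquad V(X)=\mathcal E^{-1}(H(X)),\qquad g_X(u)=\mathbb E(1-u)^X\quad(0\le u\le1).$$

A variable $X$ is *ultra log-concave* (ULC) if $b_k=k!\,\mathbb P(X=k)$ is a log-concave sequence. As usual, this means that $b_k^2\ge b_{k-1}b_{k+1}$ for $k\geq 1$ and that the support is an interval.

**Theorem 1 (monotonicity).** *Let $n\ge1$ and let $X_1,\dots,X_{n+1}$ be independent and ULC. Let $\alpha_i>0$ satisfy $\sum_i\alpha_i=1$, and write $\alpha^{(l)}=1-\alpha_l$. Then*

$$nH\Big(\sum_{i=1}^{n+1}T_{\alpha_i}X_i\Big)\ \ge\ \sum_{l=1}^{n+1}\alpha^{(l)}H\Big(\sum_{i\ne l}T_{\alpha_i/\alpha^{(l)}}X_i\Big).$$

*Instead of ULC, it suffices that each $X_i$ has finite variance and each $g_{X_i}$ is log-concave on $[0,1)$.*

**Theorem 2 (scaling).** *If $X$ is ULC and $0\le a\le1$, then*

$$V(T_aX)\ge aV(X).$$

*Instead of ULC, it suffices that $X$ has finite variance and $g_X(u)\le e^{-u\,\mathbb EX}$ on $[0,1]$.*

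### Previous work

The ULC statements are Theorems 3.2 and 2.4 of Johnson and Yu [1]. Theorem 1 is a discrete analogue of the theorem of Artstein, Ball, Barthe and Naor [2], and it implies the discrete entropy power inequalities in [1, Theorems 2.5 and 3.3]. Earlier, Yu [3] had treated identically distributed summands with equal weights, and Yu and Johnson [4] had treated two summands. See [5] for a survey.

The proof of Theorem 1 in [1] uses the decomposition $H=\Lambda-D$ from [6, 4], where $D$ is relative entropy to the Poisson law and $\Lambda$ is the corresponding cross-entropy. The inequalities for $D$ are quoted from [3]. The main work is to show that the Hessian of $\Lambda$ in the thinning parameters is nonpositive in directions satisfying a "positive splitting condition". An explicit splitting is then constructed for each leave-one-out direction.

The proof of Theorem 2 in [1] is separate. It uses an implicitly defined flow of constant entropy, Wu's modified logarithmic Sobolev inequality [7], two rearrangement arguments and a continuation argument.

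I know of no other proof of either theorem for the whole ULC class. For sums of Bernoulli variables, Theorem 1 also follows from the Shepp–Olkin concavity theorem of Hillion and Johnson [8]. Kavvadias [9] recently gave a stochastic proof of one of Yu's inequalities for $D$, namely (4) below.

### What is new

1. We show that $\Lambda$ is concave in the thinning parameters in *every* direction (Proposition 5). The inequality needed for Theorem 1 is then Jensen's inequality. No splitting condition or rearrangement inequality is needed.
2. We show that the entropy deficit $\delta(X)=\mathcal E(\mathbb EX)-H(X)$ satisfies $\delta(T_aX)\le a\,\delta(X)$. This gives Theorem 2 and replaces the whole constant-entropy flow argument.
3. Both theorems hold under the weaker hypotheses stated above. We do not even use that thinning or convolution preserves ULC.

We keep the decomposition $H=\Lambda-D$ and Yu's inequalities for $D$. We prove the latter in Section 5, so the paper relies only on calculus, Jensen's inequality and the log-sum inequality.

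## 2. Preliminaries

For independent $X$ and $Y$,

$$g_{T_aX}(u)=g_X(au),\qquad g_{X+Y}=g_Xg_Y,\qquad g_{\Pi_t}(u)=e^{-tu}.\tag{1}$$

Hence, in law, $T_aT_b=T_{ab}$ and thinning distributes over independent sums.

**Lemma 3.** *If $X$ is ULC, then $X$ has finite variance, $g_X$ is log-concave on $[0,1)$, and $g_X(u)\le e^{-u\,\mathbb EX}$ on $[0,1]$.*

*Proof.* Log-concavity of $(b_k)$ gives $b_{j+1}b_k\ge b_jb_{k+1}$ for $j<k$, and $b_k\le Cr^k$ for some $C,r$. So $G(z)=\mathbb Ez^X=\sum_k b_kz^k/k!$ is entire and all moments are finite. For $z>0$,

$$z\,(G'^2-GG'')=\sum_{j,k}(k-j)\,b_{j+1}b_k\frac{z^{j+k}}{j!\,k!}=\sum_{j<k}(k-j)(b_{j+1}b_k-b_jb_{k+1})\frac{z^{j+k}}{j!\,k!}\ge0 .$$

Thus $\log g_X(u)=\log G(1-u)$ is concave. It lies below its tangent at $0$, which is $-u\,\mathbb EX$. ∎

It therefore suffices to prove both theorems under their weaker hypotheses. From now on all variables have finite variance.

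For $X$ with mean $\lambda$, let $D(X)$ be the relative entropy of $X$ with respect to $\Pi_\lambda$. By definition,

$$H(X)=\Lambda(X)-D(X),\qquad\text{where}\quad\Lambda(X)=\lambda-\lambda\log\lambda+\mathbb E\log X!\,.\tag{2}$$

All terms are finite, since $\log k!\le k^2$ and $H,D\ge0$. Define

$$w(u)=\int_0^1(1-u)^s\,ds=\frac{u}{-\log(1-u)} .$$

The integral shows that $w$ is continuous on $[0,1]$, with $w(0)=1$, $w(1)=0$, and $w'<0$ on $(0,1)$. For every integer $k\ge0$,

$$\log k!=\int_0^1\frac{(1-u)^k-1+ku}{u^2}\,w(u)\,du .$$

Indeed, both sides vanish at $k=0$ and $k=1$, and they have the same second difference in $k$:

$$\int_0^1(1-u)^kw(u)\,du=\int_0^1\frac{ds}{k+1+s}=\log\frac{k+2}{k+1}.$$

The integrand in the formula for $\log k!$ is nonnegative, so taking expectations gives

$$\Lambda(X)=\lambda-\lambda\log\lambda+\int_0^1\frac{g_X(u)-1+\lambda u}{u^2}\,w(u)\,du .\tag{3}$$

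This is a form of Malmstén's classical formula. It was used to compute entropies by Knessl [10] and Cheraghchi [11, Theorem 1].

The following inequalities for $D$ are due to Yu [3, Lemma 1 and Theorem 5]. They need no log-concavity, and we prove them in Section 5.

**Lemma 4.** *For any $X$, any $0\le a\le1$, and any independent $Y_1,\dots,Y_{n+1}$,*

$$D(T_aX)\le aD(X),\tag{4}$$

$$nD\Big(\sum_iY_i\Big)\le\sum_lD\Big(\sum_{i\ne l}Y_i\Big).\tag{5}$$

## 3. Monotonicity

**Proposition 5.** *Let $X_1,\dots,X_m$ be independent, with each $g_{X_i}$ log-concave on $[0,1)$. Put $S_\alpha=\sum_iT_{\alpha_i}X_i$. Then $\Phi(\alpha)=\Lambda(S_\alpha)$ is concave on $[0,1]^m$.*

By (3), $\Phi$ is given by an integral of a log-concave function along the ray through $\alpha$. The proposition is in the spirit of Ball's theorem on such radial integrals [12], although we do not use that theorem. The idea is to split any direction into a part tangent to a level set, where log-concavity applies, and a radial part, which we integrate by parts.

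*Proof.* Let $\mu=(\mathbb EX_1,\dots,\mathbb EX_m)$. We may assume $\mu\ne0$, since otherwise $\Phi=0$. The function

$$F(x)=\prod_ig_{X_i}(x_i)$$

is positive and log-concave on $[0,1)^m$. It is $C^2$ on $[0,1]^m$ because the variances are finite, and $F(0)=1$, $\nabla F(0)=-\mu$. By (1) and (3),

$$\Phi(\alpha)=\mu\cdot\alpha-(\mu\cdot\alpha)\log(\mu\cdot\alpha)+\int_0^1\frac{F(u\alpha)-1+u\,\mu\cdot\alpha}{u^2}\,w(u)\,du .$$

By Taylor's theorem, the integrand and its first two derivatives in $\alpha$ are uniformly bounded. So $\Phi$ is continuous on the closed cube, and in the open cube we may differentiate twice under the integral.

Fix $\alpha\in(0,1)^m$ and $v\in\mathbb R^m$. Subscripts denote directional derivatives, so $F_v=v\cdot\nabla F$ and $F_{vy}=v^{\mathsf T}(\nabla^2F)\,y$. We evaluate $F$ and its derivatives at the point $u\alpha$. Then

$$\Phi_{vv}(\alpha)=-\frac{(\mu\cdot v)^2}{\mu\cdot\alpha}+\int_0^1F_{vv}\,w\,du .\tag{6}$$

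On $[0,1)$ we have $g_{X_i}'\le0$, with strict inequality when $\mu_i>0$. Hence $F_\alpha<0$ for $0\le u\le1$, and we may define

$$c(u)=\frac{F_v}{F_\alpha},\qquad R(u)=\frac{F_v^2}{F_\alpha}\le0 .$$

For fixed $u$, the direction $y=v-c(u)\alpha$ satisfies $F_y=0$. Log-concavity gives $FF_{yy}\le F_y^2=0$. Expanding $F_{yy}\le0$, we obtain

$$F_{vv}\le2cF_{v\alpha}-c^2F_{\alpha\alpha}=R'(u).\tag{7}$$

The last equality is the quotient rule, since $d/du$ is differentiation in the direction $\alpha$.

The first term on the right of (6) is exactly $R(0)$. Integrating by parts, with $w(0)=1$ and $w(1)=0$,

$$\Phi_{vv}(\alpha)\le R(0)+\int_0^1R'w\,du=-\int_0^1R\,w'\,du\le0,$$

because $R\le0$ and $w'\le0$. ∎

**Proof of Theorem 1.** Let $\beta^l\in[0,1]^{n+1}$ have $l$th coordinate $0$ and $i$th coordinate $\alpha_i/\alpha^{(l)}$ for $i\ne l$. Then

$$\sum_l\frac{\alpha^{(l)}}n=1,\qquad\sum_l\frac{\alpha^{(l)}}n\,\beta^l=\alpha .$$

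Proposition 5 and Jensen's inequality give

$$n\Lambda(S_\alpha)\ge\sum_l\alpha^{(l)}\Lambda(S_{\beta^l}).$$

Since $\sum_{i\ne l}T_{\alpha_i}X_i$ has the law of $T_{\alpha^{(l)}}S_{\beta^l}$, inequalities (5) and (4) give

$$nD(S_\alpha)\le\sum_lD(T_{\alpha^{(l)}}S_{\beta^l})\le\sum_l\alpha^{(l)}D(S_{\beta^l}).$$

Subtracting and using (2) yields $nH(S_\alpha)\ge\sum_l\alpha^{(l)}H(S_{\beta^l})$. ∎

## 4. Scaling

Since $D(\Pi_t)=0$, we have $\mathcal E(t)=\Lambda(\Pi_t)$. By (3), $\mathcal E$ is continuous, $\mathcal E(0)=0$, and for $t>0$,

$$\mathcal E''(t)=-\frac1t+\int_0^1e^{-tu}w(u)\,du<0 .$$

So $\mathcal E$ is strictly concave. Being nonnegative on $[0,\infty)$, it is also strictly increasing.

**Proof of Theorem 2.** The case $a=0$ is trivial, so let $0<a\le1$. Put $\lambda=\mathbb EX$ and

$$q(u)=\frac{e^{-\lambda u}-g_X(u)}{u^2}\ge0 .$$

By (2) and (3), the entropy deficit of $X$ is

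$$\delta(X)=\mathcal E(\lambda)-H(X)=D(X)+\int_0^1q(u)\,w(u)\,du\ge0 .$$

In particular $V:=V(X)\le\lambda$. (For ULC variables this is Johnson's maximum entropy theorem [6].)

By (1), replacing $X$ by $T_aX$ replaces $q(u)$ by $a^2q(au)$. Substituting $s=au$, and then using (4) and $w(s/a)\le w(s)$, we get

$$\delta(T_aX)=D(T_aX)+a\int_0^aq(s)\,w(s/a)\,ds\le a\,\delta(X).$$

Rearranged, this is the first inequality in

$$H(T_aX)-aH(X)\ \ge\ \mathcal E(a\lambda)-a\,\mathcal E(\lambda)\ \ge\ \mathcal E(aV)-a\,\mathcal E(V).$$

The second holds because $V\le\lambda$ and because, by concavity, $t\mapsto\mathcal E(at)-a\,\mathcal E(t)$ has derivative $a\,(\mathcal E'(at)-\mathcal E'(t))\ge0$.

Since $H(X)=\mathcal E(V)$, we conclude that $H(T_aX)\ge\mathcal E(aV)$. That is, $V(T_aX)\ge aV(X)$. ∎

## 5. Proof of Lemma 4

This is Yu's argument [3], written with generating functions. The leave-one-out identity in Step 1 goes back to Madiman, Johnson and Kontoyiannis [13]. In Steps 1 and 2 all supports are finite.

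For polynomials $p,q$ with nonnegative coefficients $p_k,q_k$, let

$$K(p\,\|\,q)=\sum_kp_k\log(p_k/q_k)\in(-\infty,\infty].$$

As a function of the pair $(p,q)$, this is homogeneous of degree one and, by the log-sum inequality, subadditive. Hence it does not increase when the same Markov kernel is applied to both coefficient sequences. We use two kernels: thinning, $p(z)\mapsto p(1-a+az)$, and multiplication by a probability generating function.

For $X$ with mean $\lambda$ and $G(z)=\mathbb Ez^X$, put

$$I(X)=K(G'\,\|\,\lambda G).$$

Both arguments have total mass $\lambda$, so $I(X)\ge0$.

**Step 1: (4) and (5) hold with $I$ in place of $D$.** We may assume $a>0$. The variable $T_aX$ has generating function $G(1-a+az)$ and mean $a\lambda$. So

$$I(T_aX)=aK\big(G'(1-a+az)\,\big\|\,\lambda G(1-a+az)\big)\le aI(X).$$

Next let $X=\sum_iY_i$. Let $P_l$ be the generating function of $Y_l$, and let $G_l$ and $\lambda_l$ be the generating function and mean of $\sum_{i\ne l}Y_i$. The product rule gives $nG'=\sum_lP_lG_l'$. Also $G=P_lG_l$ and $\sum_l\lambda_l=n\lambda$. Therefore

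$$nI(X)=K\Big(\sum_lP_lG_l'\,\Big\|\,\sum_lP_l\,\lambda_lG_l\Big)\le\sum_lK(G_l'\,\|\,\lambda_lG_l)=\sum_lI\Big(\sum_{i\ne l}Y_i\Big).$$

**Step 2: integration.** We claim that

$$D(X)=\int_0^1I(T_tX)\,\frac{dt}t .\tag{8}$$

This is trivial if $X=0$. Otherwise let $N$ be the largest point of the support. For $0<t<1$, the probabilities $p_k=\mathbb P(T_tX=k)$ are positive for $0\le k\le N$. Differentiating $G(1-t+tz)$ in $t$ gives $t\,\dot p_k=kp_k-(k+1)p_{k+1}$. Now

$$D(T_tX)=\sum_{k=0}^Np_k\log(k!\,p_k)+t\lambda-t\lambda\log(t\lambda).$$

Differentiate and sum by parts, using $\sum_k\dot p_k=0$ and $\sum_kkp_k=t\lambda$. This gives

$$t\,\frac d{dt}D(T_tX)=\sum_{k=0}^{N-1}(k+1)p_{k+1}\log\frac{(k+1)p_{k+1}}{t\lambda\,p_k}=I(T_tX).$$

Since $D(T_tX)$ is continuous on $[0,1]$ and vanishes at $t=0$, (8) follows.

Apply Step 1 to $T_tX$ and to $T_tY_1,\dots,T_tY_{n+1}$, and integrate against $dt/t$. Because $T_t$ commutes with $T_a$ and distributes over independent sums, (8) gives (4) and (5).

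**Step 3: infinite support.** Condition the original variables ($X$, or the $Y_i$) to be at most $N$. This preserves independence, and the conditioning event has probability tending to $1$. Let $p$ be the law of any variable appearing in (4) or (5), and let $p^{(N)}$ be its conditional law. Then $p^{(N)}\to p$ pointwise, and $p^{(N)}\le2p$ for large $N$.

We have $\log k!\le k^2$, and $0\le-x\log x\le kx+e^{-k}$ for $x\in[0,1]$. By dominated convergence, the mean, the expected log-factorial and the entropy of $p^{(N)}$ converge to those of $p$. By (2), so does $D$. Thus (4) and (5) pass to the limit. ∎

## 6. The hypotheses are strictly weaker

Let $X$ be uniform on $\{1,3\}$. Its support is not an interval, and $b_2^2=0<b_1b_3$, so $X$ is not ULC. However, $G(z)=(z+z^3)/2$ satisfies

$$G'^2-GG''=\frac{1+3z^4}{4}>0 .$$

So $g_X$ is log-concave, hence $g_X(u)\le e^{-u\,\mathbb EX}$, and Theorems 1 and 2 both apply to $X$.
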